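# Exact $d_{x^2-y^2}$ Superconductivity in a Model of Correlated Fermions at Every Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square-lattice model of Nazarenko, Moreo, Riera and Dagotto, with intrasublattice hopping and a nearest-neighbor attraction $V$, is studied for all $V>0$ and $|t_{20}|\le t_{11}/2$. At strong coupling it phase separates, so an additional term is needed. We construct a short-range term that acts only when two fermions of the same sublattice are close, and therefore leaves the two-particle problem unchanged. With this term the ground state is unique and exactly known at every coupling and density. It has $d_{x^2-y^2}$ off-diagonal long-range order in the thermodynamic limit, given by a closed formula. If a finite density-density repulsion is added instead, we prove that the pairs form no clusters and that they condense in the dilute limit.

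---

The attractive Hubbard model is the reference model for s-wave superconductivity (SC) with small pairs, and it is now partly under rigorous control. Off-diagonal long-range order (ODLRO) [1] was proved first on bipartite lattices with unequal sublattices [2], and recently on the half-filled square lattice at strong coupling [3].

Less is known in the $d_{x^2-y^2}$ channel. Nazarenko, Moreo, Riera and Dagotto [4] proposed that fermions which hop within a sublattice and attract on neighboring sites play the corresponding role. They found a d-wave bound state of two particles. Their many-body evidence came from a diagrammatic approximation and from a 32-site cluster, on which an intrasublattice repulsion was added to avoid phase separation (PS). They left open whether a Bose condensate of d-wave pairs is ever stable.

Exact d-wave and other unconventional paired ground states are known in different models [5–8]. For example, Tanaka [6] proved d-wave ODLRO in a CuO$_2$ model at dopings between $8/9$ and $1$. In these constructions the interaction of a single pair is dictated by the chosen wave function, and includes exchange or correlated hopping. To our knowledge, none has a two-particle problem made of ordinary hopping and a density attraction of arbitrary strength.

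Can the model of Ref. [4] itself support a condensate? Take an $L\times L$ torus with $L$ even. The sublattices $A$ and $B$ have $\Omega=L^2/2$ sites each, and $|x|$ denotes the graph distance. The Hamiltonian of the spinless fermions is

$$
H=\sum_{x,y}\epsilon(x-y)\,c_x^\dagger c_y-V\sum_{\langle xy\rangle}n_xn_y ,\qquad
\epsilon(k)=4t\cos k_x\cos k_y+2t'(\cos2k_x+\cos2k_y). \tag{1}
$$

Here $t=t_{11}>0$ and $t'=t_{20}$. We assume $|t'|\le t/2$, which includes the ratios used in Ref. [4]. The numbers $N_A$ and $N_B$ are conserved. We write $\mathcal N=N_A+N_B$, and ground states refer to $N_A=N_B=N$, at density $\rho=N/\Omega$.

Let $g_\delta=\frac12$ for $\delta=\pm\hat x$ and $g_\delta=-\frac12$ for $\delta=\pm\hat y$, so that $\hat g(k)=\cos k_x-\cos k_y$. For a bond $\beta=(i,j)$ with $i\in A$ and $j\in B$, put $g_\beta=g_{i-j}$. The d-wave pair operators are

$$
p_\beta=2g_\beta\,c_jc_i,\qquad \Delta_i=\tfrac12\sum_{\beta\ni i}p_\beta,\qquad \Delta=\sum_{i\in A}\Delta_i . \tag{2}
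$$

Constants $C$ and $c$ may depend on the couplings, but not on $L$ or $N$.

We first show that Eq. (1) alone has no condensate at strong coupling.

**Theorem 1.** *Let $V>4(t+|t'|)$. In every ground state of $H$, the mean number of bonds joining an occupied site to an empty site is at most $CL$, and $\langle\Delta^\dagger\Delta\rangle/\Omega^2\le CL^{-1/2}$.*

*Proof.* Let $I=\sum_{\langle xy\rangle}(n_x-n_y)^2$. The attraction equals $\frac V2I-2V\mathcal N$. If $w$ is a common neighbor of $x$ and $y$, then

$$\pm(c_x^\dagger c_y+{\rm h.c.})\le(n_x-n_y)^2\le(n_x-n_w)^2+(n_w-n_y)^2 .$$

Each bond lies on four bent and two straight two-step paths, and each diagonal hop has two such paths. Hence $H+2V\mathcal N\ge[\frac V2-2(t+|t'|)]\,I$. Filling the lattice row by row gives a trial state with $I\le2L+2$ and zero mean kinetic energy. So $\langle I\rangle\le CL$.

Let $\Pi_i$ project onto states in which $i$ and its four neighbors are all occupied or all empty. Then $\Pi_i\Delta_i\Pi_i=0$ and $\sum_{i\in A}(1-\Pi_i)\le I$. For $|i-i'|>2$ the projector $\Pi_i$ commutes with $\Delta_{i'}^\dagger$, so $|\langle\Delta_{i'}^\dagger\Delta_i\rangle|\le2\langle1-\Pi_i\rangle^{1/2}$. Summing and using the Schwarz inequality proves the last claim. ∎

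The repulsion used in Ref. [4] does not stabilize pairs at large $V$ either. With it, four fermions on a plaquette have mean energy $-(4-\sqrt2)V$, while two separate pairs have energy $-2V+O(t)$.

The aim of this paper is to show that it is enough to change how pairs collide. We call $U=\sum_xU_x$ a *collision term* if each $U_x$ is a linear combination of normal-ordered monomials with two properties:

1. Every monomial contains at least two creation and two annihilation operators on one and the same sublattice.
2. The absolute values of the coefficients, weighted by $e^{cd}$, have a sum bounded uniformly in $x$ and $L$. Here $d$ is the largest distance from $x$ of a site in the monomial.

The repulsion of Ref. [4] is an example. A collision term vanishes on all states with $N_A,N_B\le1$, so it has no effect on the bound state. Below we give one collision term that makes Eq. (1) an exactly solvable superconductor, and a second, purely repulsive one that yields a dilute condensate.

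We begin with two particles. Bound states of this kind have been analyzed in Refs. [4,9], but we need estimates valid at every coupling. Write $\int_k$ for the average over the Brillouin zone. For $\mu$ below the band, let $\xi=\epsilon-\mu$ and $G=\xi^{-1}$. Both connect only sites of the same sublattice. Fix $\mu$ and the pair wave function $\phi$ by

$$
\frac V2\int_k\frac{\hat g(k)^2}{\epsilon(k)-\mu}=1,\qquad
\hat\phi(k)=\frac V2\,\frac{\cos k_x-\cos k_y}{\epsilon(k)-\mu}. \tag{3}
$$

Let $\Gamma_{\delta\delta'}=\frac V2G(\delta-\delta')$, a $4\times4$ matrix indexed by the neighbor vectors.

**Lemma 1.** *For every $V>0$, Eq. (3) has a unique solution $\mu$ below the band. There are $\kappa,\gamma>0$ such that, for all large $L$:*

- *$|G(x)|+|\phi(x)|\le Ce^{-\kappa|x|}$;*
- *$\Gamma g=g$, and the other eigenvalues of $\Gamma$ are at most $1-\gamma$.*

*The constants are uniform for $V$ in compact subsets of $(0,\infty)$.*

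*Proof.* Put $u=-\cos(k_x+k_y)$ and $v=-\cos(k_x-k_y)$. Then $\epsilon=-2t(u+v)+4t'uv$. Since $|t'|\le t/2$, this function decreases strictly in each variable while the other lies in $(-1,1)$.

By the square symmetry, the eigenvectors of $\Gamma$ are the $d$, $s$ and $p$ waves. The eigenvalues are $\lambda=\frac V2\int_kF/\xi$, with

$$F_d=(1+u)(1+v),\qquad F_s=(1-u)(1-v),\qquad F_p=1-uv .$$

Consider first $L=\infty$, where $u$ and $v$ are independent and symmetrically distributed. At fixed $u$ the weight $1/\xi$ increases with $v$, so the average of $v/\xi$ over $v$ is positive. The same holds with $u$ and $v$ exchanged. Since

$$F_d-F_s=2(u+v),\qquad F_d-F_p=v(1+u)+u(1+v),$$

we get $\lambda_d>\lambda_s$ and $\lambda_d>\lambda_p$.

The band minimum is attained at $k=(\pi,0)$, where $F_d=\hat g^2=4$. In two dimensions $\lambda_d$ therefore increases from $0$ to $\infty$ as $\mu$ rises to the band edge. This is also true on the torus, which contains that momentum.

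Riemann sums converge, so the finite-volume $\mu$ and eigenvalues tend to their infinite-volume values, locally uniformly in $V$. Thus $\mu$ stays away from the band, and $1/\xi(k)$ is analytic and bounded in a fixed complex strip. This gives the exponential decay. ∎

The function $\phi$ is real and even. It is supported on vectors joining opposite sublattices, and it changes sign under a $90^\circ$ rotation. Equation (3) and $\Gamma g=g$ give

$$
\phi(x)=\frac V2\sum_\delta G(x-\delta)g_\delta,\qquad \phi(\delta)=g_\delta,\qquad h\phi=0,\quad h\equiv2\xi-V\mathbf 1_{|x|=1}. \tag{4}
$$

Differentiating Eq. (3) gives $-2\,d\mu/dV=Z$, where $Z=1/\sum_x\phi(x)^2$.

How does the two-particle solution enter the many-body problem? Reference [4] explained the d-wave sign by holding one fermion fixed and letting its partner move around it. This picture can be made exact. We assign half of the attraction to each sublattice, treat the other sublattice as a static source, and complete a square. The first device is familiar from stability bounds [10], and the second from dilute gases [11].

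Write $x\sim y$ for neighboring sites, let $m_y=\sum_{x\sim y}n_x$, and define

$$
\alpha_w=c_w-\frac V2\sum_yG(w-y)\,m_yc_y . \tag{5}
$$

Label the four bonds at a site by $\delta$, and let $M_{\delta\delta'}=4g_\delta g_{\delta'}(1-\Gamma)_{\delta\delta'}$. By Lemma 1, $M$ annihilates the constant vector and $M\ge\gamma$ on its orthogonal complement.

**Lemma 2.** *On the whole Fock space,*

$$
H-\mu\mathcal N=\sum_{w,w'}\alpha_w^\dagger\,\xi(w-w')\,\alpha_{w'}+\frac V2\sum_x\sum_{\beta,\beta'\ni x}M_{\beta\beta'}\,p_\beta^\dagger p_{\beta'}-T, \tag{6}
$$

$$
T=\frac{V^2}4\sum_{x\ne x'}n_xn_{x'}\sum_{y\sim x,\;y'\sim x'}G(y-y')\,c_y^\dagger c_{y'} . \tag{7}
$$

*Proof.* The operator $m_y$ commutes with every fermion operator on the sublattice of $y$. Using $\xi G=1$,

$$\sum\alpha^\dagger\xi\alpha=\sum c^\dagger\xi c-V\sum_ym_yn_y+\frac{V^2}4\sum_{y,y'}G(y-y')\,m_ym_{y'}c_y^\dagger c_{y'} .$$

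Also $H-\mu\mathcal N=\sum c^\dagger\xi c-\frac V2\sum_ym_yn_y$. Subtract, and expand $m_ym_{y'}$ into products $n_xn_{x'}$. The terms with $x\neq x'$ give $-T$. The remaining terms give

$$\frac V2\sum_xn_x\sum_{\delta,\delta'}(1-\Gamma)_{\delta\delta'}\,c^\dagger_{x+\delta}c_{x+\delta'},$$

which is the second term of Eq. (6). ∎

The first term of Eq. (6) is nonnegative. The second is at least $\frac{\gamma V}8\mathcal D$, where

$$
\mathcal D=\sum_x\sum_{\{\beta,\beta'\}\text{ meeting at }x}(p_\beta-p_{\beta'})^\dagger(p_\beta-p_{\beta'}) \tag{8}
$$

is a kinetic energy for d-wave pairs. The only term without a sign is $T$, and it is a collision term.

For $N=1$ we have $T=0$. A state of energy $2\mu$ then has all bond amplitudes $p_\beta\psi$ equal, and the conditions $\alpha_w\psi=0$ determine it from their common value. Thus, among all total momenta, the unique two-particle ground state is $\Phi^\dagger|0\rangle$, with energy $2\mu$, where

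$$
\Phi^\dagger=\sum_{i\in A,\,j\in B}\phi(i-j)\,c_i^\dagger c_j^\dagger .
$$

We now turn to finite density. The natural condensate of this pair is the number-projected BCS state $\Psi_N=(\Phi^\dagger)^N|0\rangle$ [1,12]. Let $\mathcal K$ be a set of $\Omega$ representatives of the momenta modulo $(\pi,\pi)$. Let $\mathcal K'$ be the subset on which $\hat g\neq0$, so that $|\mathcal K'|=\Omega-O(L)$.

**Theorem 2.** *Let $V>0$ and $|t'|\le t/2$. For all large $L$ there is a collision term $U$, independent of $N$, with the following properties. It is real and Hermitian, is at most five-body, conserves $N_A$ and $N_B$, and has all translation and point-group symmetries of the square lattice.*

*(a) $H+U\ge\mu\mathcal N$. For every $N\le|\mathcal K'|$, the unique ground state of $H+U$ is $\Psi_N$, with energy $2\mu N$.*

*(b) If $L\to\infty$ with $N/\Omega\to\rho\in(0,1)$, then*

$$
\frac{\langle\Delta^\dagger\Delta\rangle}{\Omega^2}\;\longrightarrow\;z\left[\int_k\frac{\hat g\,\hat\phi}{1+z\hat\phi^2}\right]^2>0,
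\qquad\text{where}\quad\int_k\frac{z\hat\phi^2}{1+z\hat\phi^2}=\rho . \tag{9}
$$

*The corresponding limits for nearest-neighbor s- and p-wave pairs vanish.*

*(c) In the ground state, $|\langle U\rangle|/N\le C\rho$.*

*Proof.* The plan is to alter each factor in the two positive terms of Eq. (6) so that it annihilates every $\Psi_N$, without changing its action on a single pair.

*Annihilators.* Let $f_x^\dagger=\sum_y\phi(x-y)c_y^\dagger$, which lives on the sublattice opposite to $x$. Let $\sigma_x=1$ on $A$ and $\sigma_x=-1$ on $B$. Then $[c_x,\Phi^\dagger]=\sigma_xf_x^\dagger$, so $c_x\Psi_N=N\sigma_xf_x^\dagger\Psi_{N-1}$. For $x$ and $y$ on opposite sublattices it follows that

$$
Q_{xy}=f_y^\dagger c_x-f_x^\dagger c_y\qquad\text{satisfies}\qquad Q_{xy}\Psi_N=0\quad\text{for all }N. \tag{10}
$$

Quadratic annihilators of this kind underlie the earlier solvable models [5–8]. The new step is to multiply them on the left so as to reproduce the factors in Eq. (6).

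Let $w^*=w+\hat x$, and let $\beta_w$ be the bond joining $w$ and $w^*$. From $\{c_x,f_y^\dagger\}=\phi(x-y)$ and $\phi(\hat x)=\frac12$,

$$
\ell_w\equiv2c_wQ_{ww^*}=c_w-2f_w^\dagger c_{w^*}c_w . \tag{11}
$$

For any two bonds $\beta=(i,j)$ and $\beta'=(i',j')$, with $i,i'\in A$, the same anticommutator gives

$$
r_{\beta\beta'}\equiv8g_\beta g_{\beta'}\,c_jc_{i'}Q_{ij'}
=p_\beta-p_{\beta'}+8g_\beta g_{\beta'}\big(f_{j'}^\dagger c_jc_{i'}c_i-f_i^\dagger c_jc_{i'}c_{j'}\big). \tag{12}
$$

Both $\ell_w$ and $r_{\beta\beta'}$ annihilate every $\Psi_N$. Let $\mathcal H_1$ be the space of states with $N_A,N_B\le1$. Each of the last two terms of Eq. (12) removes two fermions from one sublattice. Hence $r_{\beta\beta'}=p_\beta-p_{\beta'}$ on $\mathcal H_1$.

Next, write Eqs. (5) and (11) in terms of bond operators, using Eq. (4) for $f_w^\dagger$:

$$
\alpha_w=c_w-\sigma_wV\sum_x\sum_{y\sim x}G(w-y)\,g_{y-x}\,c_x^\dagger\,p_{(xy)},
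$$

$$
\ell_w=c_w-\sigma_wV\sum_x\sum_{y\sim x}G(w-y)\,g_{y-x}\,c_x^\dagger\,p_{\beta_w}.
$$

The two differ only through $p_{(xy)}-p_{\beta_w}$. Therefore

$$
\hat\alpha_w=\ell_w-\sigma_wV\sum_x\sum_{y\sim x}G(w-y)\,g_{y-x}\,c_x^\dagger\,r_{(xy)\beta_w} \tag{13}
$$

annihilates every $\Psi_N$ and equals $\alpha_w$ on $\mathcal H_1$.

*The Hamiltonian.* Define

$$
\hat H_0=\sum_{w,w'}\hat\alpha_w^\dagger\,\xi(w-w')\,\hat\alpha_{w'}+\frac V2\sum_x\sum_{\beta,\beta'\ni x}M_{\beta\beta'}\,r_{\beta\beta_x}^\dagger r_{\beta'\beta_x}+Y, \tag{14}
$$

$$
Y=t\sum_{i,w,w'\in A}\;\sum_{j\in B}e^{-|i-j|-|i-w|-|i-w'|}\,(c_wc_{w'}Q_{ij})^\dagger(c_wc_{w'}Q_{ij}).
$$

The term $Y$ is included only to ensure uniqueness. The operator $\hat H_0$ is nonnegative, conserves $N_A$ and $N_B$, and annihilates every $\Psi_N$.

On $\mathcal H_1$ both $Y$ and $T$ vanish. Since $M$ annihilates constants, the reference bond $\beta_x$ drops out there. Lemma 2 then gives

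$$
\hat H_0=H-\mu\mathcal N\qquad\text{on }\mathcal H_1 . \tag{15}
$$

Every lattice symmetry preserves $H$ and $\mathcal H_1$, and sends $\Phi^\dagger$ to $\pm\Phi^\dagger$. The average $\hat H$ of $\hat H_0$ over these symmetries therefore has all the properties just listed. Also $\ker\hat H\subseteq\ker\hat H_0$. We set

$$U=\hat H-(H-\mu\mathcal N).$$

By Lemma 1, the operators $\hat\alpha_w$, $r_{\beta\beta_x}$ and $Q_{ij}$ have exponentially summable coefficients and degree at most five. Taking the products in Eq. (14) and normal ordering preserves exponential summability, and produces at most five-body terms.

The coefficients of monomials with at most one annihilator on each sublattice are determined successively by the sectors $(N_A,N_B)=(0,0),(1,0),(0,1),(1,1)$. By Eq. (15) all these coefficients cancel in $U$. So $U$ is a collision term, and $\Psi_N$ is a ground state of $H+U$.

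*Uniqueness.* The case $N=1$ was treated after Eq. (8). Let $N\ge2$ and $\hat H\psi=0$. Then $c_wc_{w'}Q_{ij}\psi=0$ for all $w,w'\in A$. The vector $Q_{ij}\psi$ has $N\geq2$ fermions on $A$, so it must vanish.

For $k\in\mathcal K$, let $a_k^\dagger$ create momentum $k$ on $A$, and let $b_k^\dagger$ create momentum $-k$ on $B$. Then $\Phi^\dagger=\sum_k\hat\phi_ka_k^\dagger b_k^\dagger$ and $\Delta=\sum_k\hat g_kb_ka_k$. The conditions $Q_{ij}\psi=0$ become

$$
(\hat\phi_q\,a_q^\dagger a_k-\hat\phi_k\,b_k^\dagger b_q)\,\psi=0\qquad\text{for all }k,q\in\mathcal K. \tag{16}
$$

We use Eq. (16) in three ways.

- Take $k\notin\mathcal K'$ and $q\in\mathcal K'$. The mode $a_k$ can be occupied only if all $A$ modes in $\mathcal K'$ are occupied too, which would need $N>|\mathcal K'|$. So the nodal $A$ modes are empty. Exchanging $k$ and $q$ shows the same for $B$.
- Take $k=q\in\mathcal K'$. The modes $a_k$ and $b_k$ are occupied together. Hence $\psi=\sum_S\psi(S)\prod_{k\in S}a_k^\dagger b_k^\dagger|0\rangle$, with $S\subseteq\mathcal K'$.
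- Take $k\ne q$ in $\mathcal K'$. Then $\hat\phi_q\,\psi(S\cup k)=\hat\phi_k\,\psi(S\cup q)$ whenever $k,q\notin S$.

Thus $\psi(S)\propto\prod_{k\in S}\hat\phi_k$, and $\psi\propto\Psi_N$. This proves (a).

*Long-range order.* Let $\mathbb E$ denote the average over sets $S$ of $N-1$ momenta, with weight proportional to $\prod_{k\in S}\hat\phi_k^2$. Expanding $\Psi_N$ and $\Delta\Psi_N$ in the pair basis gives

$$
\langle\Delta^\dagger\Delta\rangle=N\;\frac{\mathbb E\big[\big(\sum_{k\notin S}\hat g_k\hat\phi_k\big)^2\big]}{\mathbb E\big[\sum_{k\notin S}\hat\phi_k^2\big]} . \tag{17}
$$

For any $z_L>0$, this is the law of independent occupations with probabilities $z_L\hat\phi_k^2/(1+z_L\hat\phi_k^2)$, conditioned on $|S|=N-1$. The elementary symmetric polynomials in the $\hat\phi_k^2$ are log-concave by Newton's inequalities. We can therefore choose $z_L$ so that $N-1$ is a most probable value of $|S|$. The conditioning event then has probability at least $1/(\Omega+1)$.

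For bounded $s_k$, Hoeffding's inequality shows that $\sum_{k\notin S}s_k$ deviates from $\sum_ks_k/(1+z_L\hat\phi_k^2)$ by more than $\Omega^{2/3}$ with probability at most $2e^{-c\Omega^{1/3}}$. This remains negligible after conditioning.

The choice $s_k=1$ shows that $z_L\to z$, because the density integral in Eq. (9) increases strictly from $0$ to $1$. Applying the estimate to the two sums in Eq. (17), and using $\int_k\hat\phi^2/(1+z\hat\phi^2)=\rho/z$, gives Eq. (9). The limit is positive because $\hat g\hat\phi=V\hat g^2/2\xi>0$ almost everywhere. With an s- or p-wave form factor in place of $\hat g$, the integral vanishes by symmetry. This proves (b).

Finally, the reduced state of $\Psi_N$ on either sublattice is a mixture of plane-wave Slater determinants. Hence $\langle n_xn_{x'}\rangle\le\rho^2$ for distinct sites of one sublattice. By the Schwarz inequality, every monomial of $U$ has expectation at most $\rho^2$ in absolute value. Summing the coefficients proves (c). ∎

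As $\rho\to0$, the limit in Eq. (9) is asymptotic to $Z\rho$. Each pair then contributes as much as an isolated pair, and by (c) the collision term contributes a vanishing energy per pair. The theorem covers pairs of every size, from one lattice spacing at large $V$ to arbitrarily large pairs at small $V$.

What survives if only density-density interactions are allowed? Consider

$$
H_W=H+W\sum n_xn_{x'}, \tag{18}
$$

where the sum runs over unordered pairs of sites of the same sublattice with $0<|x-x'|\le R$. For a sublattice vector $r$, let $C_d(r)=\Omega^{-1}\sum_{i\in A}{\rm Re}\,\langle\Delta_i^\dagger\Delta_{i+r}\rangle$.

**Theorem 3.** *Let $V>0$ and $|t'|\le t/2$. There are finite $R_0$ and $W_0$ such that, for $R\ge R_0$, $W\ge W_0$ and all large $L$,*

$$
H_W\ge\mu\mathcal N+\frac{\gamma V}{16}\,\mathcal D . \tag{19}
$$

*In particular, no cluster of any size lies below separated pairs in energy. For sufficiently small $\rho$, put $\eta=\rho/|\ln\rho|$. Every ground state of $H_W$, with energy $E$, satisfies*

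$$
0\le E-2\mu N\le CN\eta,\qquad |C_d(r)-Z\rho|\le C\rho\,(\eta^{1/2}+|r|^2\eta). \tag{20}
$$

*Consequently $\langle\Delta^\dagger\Delta\rangle/(N\Omega)=Z+o(1)$ if $L\to\infty$ with $1\le N=o(\ln L)$. This is the full one-pair value for every pair.*

*Proof.* Suppose two bonds are joined by a chain of $s$ steps, each between bonds that share a site. The Schwarz inequality gives, for every normalized $\psi$,

$$
\sum_{\text{translates}}\|(p_\beta-p_{\beta'})\psi\|^2\le s^2\langle\mathcal D\rangle . \tag{21}
$$

*Lower bound.* In Eq. (7), write $n_xn_{x'}c_y^\dagger c_{y'}=(c_xc_{x'}c_y)^\dagger(c_xc_{x'}c_{y'})$. The Schwarz inequality and Lemma 1 give

$$
\langle T\rangle\le C\sum_{x\ne x'}e^{-\kappa|x-x'|}\sum_{\beta\ni x}\|c_{x'}p_\beta\psi\|^2 ,
$$

with $x$ and $x'$ on the same sublattice.

For $|x-x'|\le R_0$, each squared norm is at most $\langle n_xn_{x'}\rangle$. The repulsion dominates these terms if $W_0$ is large.

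For $|x-x'|=s>R_0$, follow a shortest path to a bond $\beta'$ that contains $x'$, choosing paths covariantly under translations. The Pauli principle gives $c_{x'}p_{\beta'}=0$. Hence $\|c_{x'}p_\beta\psi\|\le\|(p_\beta-p_{\beta'})\psi\|$. There are at most $4s$ displacements of length $s$. By Eq. (21), these terms total at most

$$C\sum_{s>R_0}s^3e^{-\kappa s}\,\langle\mathcal D\rangle,$$

which is at most $\frac{\gamma V}{16}\langle\mathcal D\rangle$ for large $R_0$. Lemma 2 now gives Eq. (19). By the uniformity in Lemma 1, the same $R_0$ and $W_0$ can be used for all couplings near $V$.

*Upper bound.* We use a Jastrow state of the kind standard for two-dimensional bosons [13]. Set

$$a=\lceil2\kappa^{-1}|\ln\rho|\rceil,\qquad D=2a+R+4,\qquad b=\rho^{-1/2}/10 .$$

For small $\rho$, $\ln(b/D)\ge\frac14|\ln\rho|$. Let $\phi_a$ be $\phi$ cut off at distance $a$ and normalized. Since $h$ is bounded and $h\phi=0$, we have $\langle\phi_a,h\phi_a\rangle\le C\rho^2$.

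Let $\chi(x)$ equal $0$ for $|x|\le D$, equal $\ln(|x|/D)/\ln(b/D)$ for $D\le|x|\le b$, and equal $1$ beyond. The trial state is

$$
\sum_{i_1,\dots,i_N\in A}J\,\prod_{n=1}^N\Big(c_{i_n}^\dagger\sum_j\phi_a(j-i_n)\,c_j^\dagger\Big)|0\rangle,\qquad J=\prod_{n<m}\chi(i_n-i_m).
$$

Different pairs have disjoint supports and do not interact. States with different sets of centers are orthonormal.

The $B$ hopping and the attraction leave the centers fixed. An $A$ hop by $d$ moves one center with amplitude $\epsilon(d)\sum_x\phi_a(x)\phi_a(x+d)$. For a constant $J$, these contributions would add up to $2\mu+\langle\phi_a,h\phi_a\rangle$ per pair. Using $JJ'=\frac12[J^2+J'^2-(J-J')^2]$ for each hop, we obtain

$$
E-2\mu N\le CN\rho^2+CN\sum_d\frac{\sum|\nabla_dJ|^2}{\sum J^2}, \tag{22}
$$

where $\nabla_d$ is the difference in $i_1$ along one of the eight hopping vectors.

Let $\mathcal Z_n$ be the sum of $J^2$ for $n\le N$ pairs. At most $9b^2N\le\Omega/2$ sites lie within distance $b$ of the other centers, so $\mathcal Z_n\ge\frac\Omega2\mathcal Z_{n-1}$. Since $0\le\chi\le1$,

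$$|\nabla_dJ|\le J(i_2,\dots,i_N)\sum_{m\ge2}|\nabla_d\chi(i_1-i_m)| .$$

Square this bound. Estimate the diagonal terms using $\mathcal Z_{N-1}$. In the cross terms, drop the factors of $J$ involving the two other centers and use $\mathcal Z_{N-3}$. The ratio in Eq. (22) is then at most

$$
2\rho\sum_x|\nabla_d\chi|^2+8\rho^2\Big(\sum_x|\nabla_d\chi|\Big)^2\le\frac{C\rho}{\ln(b/D)}+\frac{C\rho^2b^2}{\ln^2(b/D)}\le C\eta .
$$

This proves the energy bound. With Eq. (19), it also gives $\langle\mathcal D\rangle\le CN\eta$.

*Correlations.* Let $P=\sum_\beta p_\beta^\dagger p_\beta=-\partial H/\partial V$. Apply Eq. (19) at the coupling $V+s$ to the ground state at $V$:

$$
s\langle P\rangle\le E-2N\mu(V+s)\le N\,(Zs+Cs^2+C\eta).
$$

Here $2\mu'=-Z$, and $\mu''$ is bounded uniformly in $L$ by Eq. (3) and Lemma 1. The choices $s=\pm\eta^{1/2}$ give $\langle P\rangle=N[Z+O(\eta^{1/2})]$.

Since $0\le P-\sum_{i\in A}\Delta_i^\dagger\Delta_i\le\frac14\mathcal D$, we get $C_d(0)=\rho\,[Z+O(\eta^{1/2})]$. By Eq. (21),

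$$
0\le C_d(0)-C_d(r)=\frac1{2\Omega}\sum_{i\in A}\|(\Delta_i-\Delta_{i+r})\psi\|^2\le\frac{C|r|^2\langle\mathcal D\rangle}{\Omega}\le C\rho|r|^2\eta .
$$

This proves Eq. (20). Summing over $r$ and using $L^2\eta=2N/|\ln\rho|$ gives the last claim. ∎

In summary, for every $V>0$ and $|t_{20}|\le t_{11}/2$ we have shown that (i) the two-particle ground state of Eq. (1) is a unique $d_{x^2-y^2}$ pair; (ii) changing only the collisions makes the condensate of this pair the unique exact ground state, with ODLRO at every density $0<\rho<1$; and (iii) a finite density repulsion prevents clustering and gives a dilute condensate. Without an added term, the model phase separates for $V>4(t_{11}+|t_{20}|)$. The numerical evidence of Ref. [4] is thereby replaced by proofs for two completions of its Hamiltonian, and exact d-wave SC is extended to a prescribed density-density pairing interaction of arbitrary strength.

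These results have two limits. The term $U$ of Theorem 2 is tuned, is not a function of the densities alone, and need not be small at high density. It makes the energy linear in $N$, and we make no claim that the order survives arbitrary perturbations of $U$. For the density-only Hamiltonian (18), Eq. (20) holds in the thermodynamic limit but gives coherence only for $|r|^2\ll|\ln\rho|/\rho$. ODLRO of that Hamiltonian at fixed positive density is not proved here.

---

[1] C. N. Yang, Rev. Mod. Phys. **34**, 694 (1962).

[2] S.-Q. Shen and Z.-M. Qiu, Phys. Rev. Lett. **71**, 4238 (1993).

[3] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[4] A. Nazarenko, A. Moreo, J. Riera and E. Dagotto, arXiv:cond-mat/9509155. The model originates in E. Dagotto, A. Nazarenko and A. Moreo, Phys. Rev. Lett. **74**, 310 (1995).

[5] A. Tanaka, arXiv:cond-mat/0309301; A. Tanaka and M. Yamanaka, arXiv:cond-mat/0405548. The latter obtains a unique unconventional paired ground state at any filling and is the closest precedent for Theorem 2.

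[6] A. Tanaka, arXiv:0704.3610.

[7] S. Diehl, W. Yi, A. J. Daley and P. Zoller, Phys. Rev. Lett. **105**, 227001 (2010).

[8] Z. Wang, Y. Xu, H. Pu and K. R. A. Hazzard, Phys. Rev. B **96**, 115110 (2017).

[9] A. S. Blaer, H. C. Ren and O. Tchernyshyov, Phys. Rev. B **55**, 6035 (1997); M. Bak and R. Micnas, arXiv:cond-mat/9909089; P. E. Kornilovitch, arXiv:2305.02548.

[10] J.-M. Lévy-Leblond, J. Math. Phys. **10**, 806 (1969).

[11] S. Fournais and J. P. Solovej, Ann. of Math. **192**, 893 (2020); E. L. Giacomelli, C. Hainzl, P. T. Nam and R. Seiringer, *The Huang–Yang conjecture for the low-density Fermi gas* (2025).

[12] A. J. Coleman, J. Math. Phys. **6**, 1425 (1965); A. J. Leggett, in *Modern Trends in the Theory of Condensed Matter* (Springer, Berlin, 1980).

[13] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).
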